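\documentclass[amsmath,amssymb,aps]{revtex4}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Highly damped quasinormal modes of Bonanno-Reuter black holes\\ via the complex tortoise coordinate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, with proofs, the highly damped scalar, electromagnetic and axial spectra of the Bonanno-Reuter black hole, extreme or not. Spectral computations have produced long ladders of purely imaginary frequencies, whose spacing was tied to the surface gravity at large mass and to the throat length at extremality. We show that the zeros of the branch-cut strength form a ladder of spacing $\pi/\Lambda$, where $\Lambda/2$ is the imaginary part of the tortoise coordinate at a complex pole of the running Newton coupling. This closed formula matches the published spacing at intermediate masses and at extremality. The quasinormal modes (QNMs) behave differently. The extreme black hole has only finitely many QNMs per multipole on the physical sheet, and its remaining overtones form a logarithmic string behind the cut. For all but countably many non-extreme masses, only finitely many QNMs are purely imaginary, and an explicit fraction of the overtones lies on the physical sheet. The results also hold for the Hayward metric, where this fraction is $1/6$.
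\end{abstract}

\maketitle

\section{Introduction}

Weinberg's proposal that gravity is controlled at short distances by an interacting fixed point \cite{Weinberg} became a practical scheme with the flow equation of Reuter \cite{Reuter}. Bonanno and Reuter \cite{BR} inserted the resulting running coupling into the Schwarzschild metric and obtained a black hole with a de Sitter core, two horizons and a minimal mass $M_c$. Its quasinormal modes (QNMs) were computed in \cite{RP,KZKSZ}. The second of these works found that the overtones are far more sensitive to the quantum correction than the fundamental mode, and that some come very close to the imaginary axis.

Batic, Dutykh and Scardigli \cite{BDS} extended these results by Chebyshev collocation and included the extreme black hole. Their main finding is a long ladder of purely imaginary frequencies, which they interpreted as overdamped QNMs. They observed that its spacing tends to the surface gravity $\kappa$ for large mass, and proposed the value $1/(3L)$ at extremality, where $L$ is the length scale of the throat. No formula was given for the masses in between.

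The status of such ladders has since been questioned. For axial Schwarzschild perturbations, Batic, Dutykh and Sukaiti \cite{BDSu} gave strong numerical evidence that a 68-point ladder consists of no poles of the Green function, and that it follows the zeros of the branch-cut strength calculated in \cite{MvdB,CO}. The idea of comparing a ladder with these zeros is theirs. A later study of the Hayward metric \cite{BDH} therefore lists its imaginary frequencies as unclassified, and leaves open both their nature and their spacing law.

On the analytic side, high overtones are usually treated by the monodromy method \cite{MN,AH}, which was applied to regular black holes in \cite{BDK,FL,LW}. Most recently, Della Rocca, Pani and Sanna \cite{DPS} put forward a general high-overtone prediction for regular black holes and tested it on the Fan-Wang and Bardeen metrics, following overtones across the cut. We take from this literature the central role of the complex singularities of the metric, and we claim no priority for the picture of non-extreme overtones that approach and cross the imaginary axis.

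Here we solve the high-damping problem for the Bonanno-Reuter and Hayward metrics, with error estimates, for each spin and multipole. There are three results.
\begin{enumerate}
\item For every $M\geq M_c$, the zeros of the branch-cut strength have asymptotic spacing $\pi/\Lambda$, with $\Lambda$ and the offset of the ladder in closed form (Theorem~\ref{ladder}).
\item For $M>M_c$, the QNMs have the strictly smaller spacing $\kappa$. For all but countably many masses, only finitely many are purely imaginary, and the fraction on the physical sheet is explicit (Theorem~\ref{nonext} and Corollary~\ref{generic}).
\item For $M=M_c$, the physical sheet carries only finitely many QNMs (Theorem~\ref{ext}). In particular, there is no infinite ladder of QNMs with spacing $1/(3L)$ on the imaginary axis.
\end{enumerate}

\section{Asymptotically safe gravity}

In Planck units, the scale identification of \cite{BR} gives the running coupling $G(r)=r^3/[r^3+\alpha(r+\gamma M)]$. With $\beta=\alpha\gamma$, the improved metric is $ds^2=-F\,dt^2+dr^2/F+r^2d\Omega^2$, where
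\begin{equation}\label{F}
F=\frac{P}{D},\qquad D(r)=r^3+\alpha r+\beta M,\qquad P(r)=D(r)-2Mr^2 .
\end{equation}
We fix $\alpha$ and $\beta$ subject to
\begin{equation}\label{range}
\beta>0,\qquad 0\leq\alpha\leq\beta/2 .
\end{equation}
This covers every Bonanno-Reuter metric with $\gamma\geq2$, including the choice $\alpha=118/(15\pi)$, $\gamma=9/2$ of \cite{BDS}. The case $\alpha=0$ is the Hayward metric \cite{Hayward}.

For $M>M_c$, the cubic $P$ has roots $r_0<0<r_-<r_+$. We write $\kappa=\frac12(dF/dr)(r_+)$ and $T=\pi/\kappa$. For $M=M_c$, the positive roots merge at $r_e$ and $F\simeq(r-r_e)^2/L^2$, with $L^2=2Mr_e^2/(r_e-r_0)$. In that case we set $T=\infty$.

\section{Prolegomena on the complex tortoise coordinate}

Since $D$ is increasing on the real line, $F$ has one real pole $a$ and two conjugate poles $b,\bar b$. Comparison of coefficients gives
\begin{equation}\label{ab}
a=-2p,\qquad b=p+iq,\qquad q^2=3p^2+\alpha,\qquad \beta M=2p|b|^2,\qquad p,q>0 .
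\end{equation}
The equation $P(r_+)=0$ implies $2M>r_++\alpha/r_+\geq2\sqrt\alpha$. If $4p^2\leq\alpha$, then \eqref{ab} and \eqref{range} would give $\beta M\leq2\alpha^{3/2}\leq\beta\sqrt\alpha$, a contradiction. Hence
\begin{equation}\label{small}
\alpha<4p^2 .
\end{equation}

In the closed upper half-plane, away from the roots of $P$, we define a primitive of $1/F$ with principal logarithms:
\begin{align}
X(r)&=r+\sum_{j\in\{0,-,+\}}c_j\log(r-r_j)+C &&(M>M_c),\\
X(r)&=r+c_0\log(r-r_0)+(2M-c_0)\log(r-r_e)-\frac{L^2}{r-r_e}+C &&(M=M_c).
\end{align}
Here $c_j=2Mr_j^2/P'(r_j)$, and the real constant $C$ is fixed by $\Re X(b)=0$. We put $x_b=X(b)=i\Lambda/2$, so that
\begin{align}
\Lambda&=2q+2\sum_jc_j\arg(b-r_j) &&(M>M_c),\label{Lam}\\
\Lambda&=2q+2c_0\arg(b-r_0)+2(2M-c_0)\arg(b-r_e)+\frac{2qL^2}{|b-r_e|^2} &&(M=M_c).\label{Lame}
\end{align}
Equivalently, $i\Lambda=\int_{\bar b}^{b}dr/F$ along a path that crosses the real axis outside the horizon. Thus $\Lambda$ is real analytic for $M>M_c$ and continuous at $M_c$.

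We first show that the real pole lies behind the complex ones.

\begin{lemma}\label{behind}
$\Re X(a)<0$.
\end{lemma}

\begin{proof}
Along a path with velocity $\dot r$, the derivative of $\Re X$ has the sign of
\[
\Re\frac{F}{\dot r}=\Re\frac1{\dot r}-2M\Re\frac{r^2}{D\dot r}.
\]
It is therefore positive if $\Re\dot r\geq0$ and $\Re(D\dot r/r^2)<0$. We join $a$ to $b$ by two such arcs. The first is $r=a+iy$ with $0<y\leq\sqrt\alpha$, and is empty if $\alpha=0$. On it $\Re\dot r=0$, and by \eqref{small}
\[
\Re\frac{D\dot r}{r^2}=-\frac{y}{|r|^4}\left[(12p^2+\alpha-y^2)(4p^2-y^2)+24p^2y^2\right]<0 .
\]
This arc ends on the circle $r=|b|e^{i\varphi}$, which we follow clockwise to $b$ with $\dot\varphi=-1$. There $\Re\dot r>0$, and by \eqref{ab}
\[
\Re\frac{D\dot r}{r^2}=2|b|^2\sin\varphi\left(\cos\varphi-\frac{p}{|b|}\right)<0 .
\]
Hence $\Re X(a)<\Re X(b)=0$.
\end{proof}

Let $r(x)$, $x\in\mathbb R$, be the inverse of $X$ outside the horizon. It solves $dr/dx=F(r)$. Inverting $X$ near infinity gives $r=x-2M\log x+O(1)$ for large $|x|$ with $|\arg x|<3\pi/4$. Near a simple horizon, $r$ is a holomorphic function of $e^{2\kappa x}$, and so has period $iT$. Near the extreme horizon, $r-r_e=-L^2/x+O(|x|^{-2}\log|x|)$ for $|\arg(-x)|<3\pi/4$.

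\begin{lemma}\label{geom}
We have $0<\Lambda<T$. The function $r(x)$ continues holomorphically to each of the half-planes $\Re x>0$ and $\Re x<0$. On the imaginary axis, the first continuation is singular exactly at $\pm i\Lambda/2$. The second is singular exactly at $\pm i\Lambda/2+iT\mathbb Z$, or at $\pm i\Lambda/2$ if $M=M_c$. Both tend to $b$ at $x_b$, and neither vanishes in its closed half-plane.
\end{lemma}

\begin{proof}
By Painlev\'e's theorem \cite{Ince}, a solution of $dr/dx=F(r)$ with $F$ rational has a limit on the Riemann sphere at the end of any finite path of continuation. The point $r=\infty$ is an equilibrium of the equation for $1/r$ and is never reached. Hence $r(x)$ is singular exactly where it tends to $a$, $b$ or $\bar b$.

Let $\Pi_+=\{\Re x>u_+\}$ and $\Pi_-=\{\Re x<u_-\}$ be the maximal half-planes of holomorphy. Neither is the whole plane, because a nonconstant entire function cannot omit three values. By periodicity or by the behaviour at large $|x|$, each boundary line contains a singular point.

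If $r$ is real at a regular point, it is real along the horizontal half-line of $\Pi_\pm$ through that point, by uniqueness for the real equation. The behaviour at the far end then forces $\Im x=0$, except that $\Im x\in(T/2)\mathbb Z$ is allowed in $\Pi_-$ when $M>M_c$. On these lines $r$ is regular and lies in $(r_+,\infty)$ or $(r_-,r_+)$. Consequently $r$ never vanishes. Moreover, $\Im r>0$ and $X(r(x))=x$ in
\[
\Pi_+\cap\{\Im x>0\}\qquad\text{and}\qquad\Pi_-\cap\{0<\Im x<T/2\}.
\]
A singular point on the vertical edge of either region must therefore be $X(a)$ or $X(b)$.

For $\Pi_-$ it cannot be $X(a)$. Indeed, $X'(a)=0$ and $X''(a)=-D'(a)/(2Ma^2)<0$, so both nearby preimages of a point just to the left of $X(a)$ are real. Thus $u_-=0$ and $0<\Lambda/2<T/2$. If $u_+<0$, the two continuations would agree for $u_+<\Re x<0$, and $x_b$ would be regular. So $u_+\geq0$, and Lemma~\ref{behind} excludes $X(a)$ for $\Pi_+$ as well. Hence $u_+=0$. Conjugation and periodicity complete the proof.
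\end{proof}

The two half-planes are glued along the segment $(\bar x_b,x_b)$. By compactness and the expansions at large $|x|$, we can fix a small $\delta>0$ such that $r$ continues a little further, without zeros or new singularities:
\begin{itemize}
\item from the right half-plane, up to the ray $\arg(x-x_b)=\pi/2+2\delta$;
\item for $M=M_c$, from the left half-plane up to the image of that ray under $x\mapsto-x$;
\item for $M>M_c$, from the left half-plane into the triangle with vertices $\bar x_b$, $x_b-iT$ and $x_*=-iT/2+\frac12(T-\Lambda)\tan2\delta$.
\end{itemize}

\section{Quasinormal modes of Bonanno-Reuter black holes}

We use the time dependence $e^{-i\omega t}$ and put $z=i\omega$ and $\lambda=\ell(\ell+1)$. The radial equation of \cite{BDS} is
\begin{equation}\label{ode}
\frac{d^2\psi}{dx^2}=(z^2+V)\psi,\qquad
V=F\left(\frac{\epsilon}{r}\frac{dF}{dr}+\frac{\lambda}{r^2}\right)
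=\frac{\epsilon}{r}\frac{d^2r}{dx^2}+\frac{\lambda}{r^2}\frac{dr}{dx}.
\end{equation}
The values $\epsilon=1,0,-3$ describe scalar, electromagnetic and axial perturbations, with $\ell\geq0,1,2$ respectively. All estimates below are for fixed $\epsilon$, $\ell$ and $M$.

The potential is positive on the real line. To see this, note that $r\,dF/dr=(1-F)(r^3-\alpha r-2\beta M)/D$. The cubic in the numerator has a single positive root, which lies in $[r_-,r_+]$ by Rolle's theorem. Hence $0<r\,dF/dr<1$ outside the horizon, and $V>0$ in all three cases.

Near $x_b$, with $\xi=x-x_b$, we have $r=b+\eta\xi^{1/2}+O(\xi)$, where $\eta^2=-4Mb^2/D'(b)$ and $D'(b)=2iq(b-a)$. Therefore
\begin{equation}\label{local}
V=v\,\xi^{-\rho}\left[1+O(|\xi|^{1/2})\right],\qquad
(\rho,v)=\begin{cases}\left(\frac32,\,-\epsilon\eta/(4b)\right),&\epsilon\neq0,\\[2pt]
\left(\frac12,\,\lambda\eta/(2b^2)\right),&\epsilon=0.\end{cases}
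\end{equation}
We take $\arg\xi=0$ on the horizontal ray to the right of $x_b$, so that $\arg\xi=-\pi$ on the one to the left. Define $\nu=2-\rho$ and $\tau=2^{1-\nu}\pi v/\Gamma(\rho)$. Define the sign $\varsigma$ by $e^{-i\pi\rho}=i\varsigma$ and the angle $\Theta$ by $\tau^2=i|\tau|^2e^{-i\Theta}$. Explicitly,
\begin{equation}\label{const}
\begin{aligned}
\epsilon\neq0:&\quad \nu=\tfrac12, &&\varsigma=1, &&|\tau|^2=\frac{\pi\epsilon^2M}{q|b-a|}, &&\Theta=\arg(b-a),\\
\epsilon=0:&\quad \nu=\tfrac32, &&\varsigma=-1, &&|\tau|^2=\frac{\pi\lambda^2M}{4q|b|^2|b-a|}, &&\Theta=\arg(b-a)+2\arg b .
\end{aligned}
\end{equation}
In the first case $\pi/6\leq\Theta<\pi/2$. In the second $5\pi/6\leq\Theta<\pi$, because $\Im[b^2(b-a)]=q(4p^2-\alpha)>0$.

The arguments below apply equally to the effective-source axial potential $F[(\lambda+2F-2)/r^2-r^{-1}dF/dr]$ discussed in \cite{BDH}. It is positive for $\ell\geq2$, has the same type of decay, and satisfies \eqref{local} with $\epsilon=-1$.

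For $\Im\omega>0$, let $f\sim e^{zx}$ as $x\to+\infty$ and $h\sim e^{-zx}$ as $x\to-\infty$ be the outgoing and ingoing solutions. With $W(\psi,\phi)=\psi\phi'-\psi'\phi$, the Jost determinant is
\begin{equation}
J(z)=\frac{W(h,f)}{2z}.
\end{equation}
The Green function is $-h(x_<)f(x_>)/(2zJ)$, and the QNMs are the zeros of $J$ continued to smaller $\arg z$. The physical sheet is the $\omega$-plane cut along the negative imaginary axis. It contains no zeros with $\Im\omega>0$ since $V>0$, and none with real $\omega\neq0$ by flux conservation. By the symmetry $\omega\mapsto-\bar\omega$, it suffices to study $0\leq\arg z\leq\pi/2$. The ray $\arg z=0$ is the right side of the cut, and points with $\arg z<0$ lie behind it.

The continuation is obtained in the usual way, by turning the ray on which the asymptotic condition is imposed while keeping the exponential decaying \cite{Olver}. Thus $f$ is normalised on the ray $\arg(x-x_b)=\pi/2+2\delta$, and is holomorphic for $-2\delta<\arg z<\pi-2\delta$.

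For $\Re z>0$ we also need the solutions that decay on the real line, namely $g\sim e^{zx}$ as $x\to-\infty$ and $k\sim e^{-zx}$ as $x\to+\infty$. Put
\begin{equation}
w=\frac{W(k,g)}{2z},\qquad S=\frac{W(f,g)}{2z},\qquad R=\frac{W(k,h)}{2z}.
\end{equation}
Positivity of $V$ gives $w\neq0$. The normalisations give $W(k,f)=W(h,g)=2z$; at an irregular end one evaluates the Wronskian on the ray where $zx$ is imaginary. It follows that
\begin{equation}\label{exact}
wf=g+Sk,\qquad wh=k+Rg,\qquad wJ=1-RS .
\end{equation}

Write $S^*(z)=\overline{S(\bar z)}$, and likewise for other functions of $z$. For real $x$, the outgoing solution on the left side of the cut is $f^*$. Since $g$, $k$ and $w$ are real for $z>0$,
\begin{equation}\label{Qinf}
f-f^*=Q_\infty k,\qquad Q_\infty=\frac{S-S^*}{w}.
\end{equation}
Up to normalisation, $Q_\infty$ is the branch-cut strength of \cite{MvdB,CO}.

\subsection{The non-extreme case}

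Here $e^{zx}h$ and $e^{-zx}g$ are power series in $e^{2\kappa x}$, and $h$ is meromorphic in $z$ with at most simple poles at $z=n\kappa$, $n\geq1$. In the left half-plane define $k_2(x)=e^{izT}k(x+iT)$. Translating the second identity in \eqref{exact} by $iT$ gives $wh=k_2+e^{2izT}Rg$. Hence
\begin{equation}\label{mu}
k_2=k+\mu g,\qquad \mu=(1-e^{2izT})R=\frac{W(k,k_2)}{2zw}.
\end{equation}
The last expression shows that $\mu$ is holomorphic. Near the cut, the QNM condition is therefore the vanishing of the holomorphic function
\begin{equation}\label{Delta}
\Delta=(1-e^{2izT})\,wJ=1-e^{2izT}-\mu S .
\end{equation}
The zeros of $\Delta$ and $J$ can differ only at the points $z=n\kappa$. A zero of $\Delta$ there means that $f$ is regular on the future horizon, and we count it as a QNM. This convention only strengthens the finiteness statements below.

\subsection{The extreme case}

Here $V=O(|x|^{-2})$ at the horizon too. The solution $h$ is normalised on the image, under $x\mapsto-x$, of the ray used for $f$. It is holomorphic in the same sector as $f$, and it has a cut of its own:
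\begin{equation}\label{Qh}
h-h^*=Q_hg,\qquad Q_h=\frac{R-R^*}{w}.
\end{equation}
The QNM condition is $RS=1$.

\section{Asymptotic method}

Let $\mathcal C$ be a path starting at a finite or infinite point $e$. The function $\psi=e^{zx}m$ solves \eqref{ode} if
\begin{equation}\label{volt}
m(x)=1+\frac1{2z}\int_e^x\left(1-e^{2z(y-x)}\right)V(y)m(y)\,dy,
\qquad\text{and then}\qquad
m'(x)=\int_e^xe^{2z(y-x)}V(y)m(y)\,dy .
\end{equation}
We say that $\psi$ is normalised at $e$. Suppose that $\Re z(y-x)\leq2$ whenever $y$ precedes $x$, and let $I=\int_{\mathcal C}|V||dy|$. The kernels are then bounded, and iteration gives
\begin{equation}\label{bound}
m=1+O(I/|z|),\qquad m'=O(I)\qquad\text{if } I\leq|z| .
\end{equation}
Solutions of the form $e^{-zx}m$ are treated by changing the sign of $z$.

Let $\Sigma$ be the part of the sector $|\arg z|\leq\delta$ where $|z|$ is large. The symbol $[1]$ denotes any factor $1+O(|z|^{-1/2})$ that is uniform in $\Sigma$.

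\begin{lemma}\label{conn}
Let $V$ have the form \eqref{local} at a point $x_0$, with $\xi=x-x_0$, for $\vartheta_1\leq\arg\xi\leq\vartheta_2$. Assume that $-\vartheta_1$ and $\vartheta_2$ lie in $[\pi/2+2\delta,\pi]$. Let $\psi_j=e^{zx}m_j$ be normalised at the far end $e_j$ of a ray or segment $\arg\xi=\vartheta_j$, on which $V$ is holomorphic and integrable away from $x_0$. Then
\[
\frac{W(\psi_2,\psi_1)}{2z}=i\,\frac{2^{1-\nu}\pi v}{\Gamma(\rho)}\,z^{-\nu}e^{2zx_0}\,[1].
\]
\end{lemma}

\begin{proof}
Follow each ray inwards to $|\xi|=1/|z|$, and then follow that circle to $x_1=x_0+1/|z|$. Both paths satisfy the hypothesis of \eqref{bound} with $I=O(|z|^{1/2})$, so $m_j=[1]$ on them. By \eqref{volt},
\[
W(\psi_2,\psi_1)=m_2(x_1)\int_{e_1}^{x_1}e^{2zy}Vm_1\,dy+m_1(x_1)\int_{x_1}^{e_2}e^{2zy}Vm_2\,dy .
\]
The two paths form a Hankel contour $\mathcal H$, and $|e^{2z\xi}|\leq e^{-2|z\xi|\sin\delta}$ on its straight parts. Rescaling $\xi$ by $|z|$ gives $\int_{\mathcal H}|e^{2z\xi}V||d\xi|=O(|z|^{\rho-1})$. Replacing $m_j$ by $1$ and $V$ by $v\xi^{-\rho}$ therefore costs $e^{2zx_0}O(|z|^{\rho-3/2})$. Extending a segment to a full ray costs an exponentially small relative error. Hankel's formula $\int_{\mathcal H}e^{2z\xi}\xi^{-\rho}d\xi=2\pi i(2z)^{\rho-1}/\Gamma(\rho)$ now gives the result.
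\end{proof}

\begin{lemma}\label{coef}
In $\Sigma$ we have $w=1+O(1/|z|)$ and
\begin{align}
S&=i\tau z^{-\nu}e^{iz\Lambda}[1] &&(M\geq M_c),\label{S}\\
R&=-\varsigma\bar\tau z^{-\nu}e^{iz\Lambda}[1] &&(M=M_c),\label{R}\\
\mu&=\varsigma z^{-\nu}\left(\tau e^{iz(2T-\Lambda)}[1]-\bar\tau e^{iz\Lambda}[1]\right) &&(M>M_c).\label{muas}
\end{align}
In the sector $\delta\leq\arg z\leq\pi/2$ we have $J=1+O(1/|z|)$.
\end{lemma}

\begin{proof}
The estimate for $w$ is \eqref{bound} on the real line. The estimate for $J$ is \eqref{bound} on the line $e^{i(\pi/2-\delta)}\mathbb R$, on which $V$ is holomorphic and integrable by Lemma~\ref{geom}. For \eqref{S}, apply Lemma~\ref{conn} at $x_b$, with $\psi_1=g$ on the ray $\vartheta_1=-\pi$ and $\psi_2=f$.

For solutions of the form $e^{-zx}m$, we first substitute $x\mapsto-x$, which reverses the sign of Wronskians. The point $\bar x_b$ goes to $i\Lambda/2$, with coefficient $\bar ve^{-i\pi\rho}=i\varsigma\bar v$ in \eqref{local}. Lemma~\ref{conn} with $\psi_1=k$ and $\psi_2=h$ gives \eqref{R}.

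For $M>M_c$, let $k_1=e^{-zx}m$ be normalised at $x_*$. The computation just made applies with $k_1$ in place of $h$, using the side of the triangle from $\bar x_b$ to $x_*$. The point $x_b-iT$ goes to $i(T-\Lambda/2)$, with coefficient $ve^{i\pi\rho}=-i\varsigma v$. There we take $\psi_1=k_1$ with $\vartheta_1=-\pi/2-2\delta$, and $\psi_2=k_2$ with $\vartheta_2=\pi$. We obtain
\[
\frac{W(k,k_1)}{2z}=-\varsigma\bar\tau z^{-\nu}e^{iz\Lambda}[1],\qquad
\frac{W(k_1,k_2)}{2z}=\varsigma\tau z^{-\nu}e^{iz(2T-\Lambda)}[1].
\]
Applying \eqref{bound} to $g$ on the horizontal half-line ending at $x_*$ gives $W(k_1,g)=2z[1]$. Also $W(k_2,g)=W(k,g)=2zw$ by \eqref{mu}. Equation \eqref{muas} follows from the identity
\[
W(k,k_2)W(k_1,g)=W(k,k_1)W(k_2,g)+W(k_1,k_2)W(k,g).\qedhere
\]
\end{proof}

To count all the modes, we must also exclude accumulation at the branch point.

\begin{lemma}\label{low}
$J(z)\neq0$ for $0\leq\arg z\leq\pi/2$ and sufficiently small $|z|>0$.
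\end{lemma}

\begin{proof}
In this sector $\Re\omega\geq0$. On $x=iy$ with $y$ large, \eqref{ode} reads
\[
\frac{d^2\psi}{dy^2}=\left(\omega^2+\frac{\ell(\ell+1)}{y^2}+U(y)\right)\psi,\qquad U=O(y^{-3}\log y),
\]
and $f\sim e^{-\omega y}$. For $U=0$, this solution is $f_0=(2\omega y/\pi)^{1/2}K_{\ell+1/2}(\omega y)$. Let $\mathcal G$ be the Volterra kernel of that Bessel equation, and put $d(y)=y/(1+|\omega|y)$. The small- and large-argument forms of the Bessel functions give, for any real $\ell\geq0$ and $y'\geq y$,
\[
|\omega^\ell f_0(y)|\leq Ce^{-y\Re\omega}d(y)^{-\ell},\qquad
|\mathcal G(y,y')|\leq Ce^{(y'-y)\Re\omega}d(y')^{\ell+1}d(y)^{-\ell}.
\]
The Volterra series for $\omega^\ell f$ is thus dominated by a multiple of the series for $\exp(C\int y|U|dy)$, uniformly in $\omega$. By dominated convergence, $\omega^\ell f$ tends as $\omega\to0$ to a nonzero static solution $u_\infty=O(y^{-\ell})$. The static equation has a regular singular point at $r=\infty$, with behaviours $r^{-\ell}$ and $r^{\ell+1}$. Hence $u_\infty$ is also bounded as $x\to+\infty$.

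At the extreme horizon, $V=\ell'(\ell'+1)/x^2+O(|x|^{-3}\log|x|)$ for some $\ell'\geq0$. The same argument on $x=-iy$ shows that $\omega^{\ell'}h$ tends to a nonzero static solution $u_h$ that is bounded as $x\to-\infty$. At a simple horizon this holds with $\ell'=0$, since $h$ is holomorphic at $z=0$.

Thus $\omega^{\ell+\ell'}W(h,f)\to W(u_h,u_\infty)$. If this limit vanished, there would be a nonzero bounded real solution of $\psi''=V\psi$ on $\mathbb R$. Then $(\psi^2)''=2\psi'^2+2V\psi^2>0$, which is impossible for a bounded function.
\end{proof}

\section{Results}

\subsection{The overdamped ladder}

\begin{theorem}\label{ladder}
For every $M\geq M_c$, the zeros of $Q_\infty$ in $\Sigma$ are simple and lie on the cut, at $\omega=-i\sigma_n^+$. For $M=M_c$, the same holds for $Q_h$, at $\omega=-i\sigma_n^-$. Here
\begin{equation}\label{sigma}
\sigma_n^\pm=\frac{\pi}{\Lambda}\left(n+\frac14\pm\frac{\Theta}{2\pi}\right)+O(n^{-1/2}).
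\end{equation}
The spacing $\pi/\Lambda$ is independent of spin and multipole, and is strictly larger than $\kappa$.
\end{theorem}

\begin{proof}
Put $\theta=\arg\tau$, so that $\theta=\pi/4-\Theta/2$ modulo $\pi$. By \eqref{Qinf}, \eqref{Qh} and Lemma~\ref{coef},
\[
wQ_\infty=2i|\tau|z^{-\nu}\left[\cos(z\Lambda+\theta)+E_1\right],\qquad
wQ_h=-2i\varsigma|\tau|z^{-\nu}\left[\sin(z\Lambda-\theta)+E_2\right],
\]
with $E_j=O(|z|^{-1/2}e^{\Lambda|\Im z|})$. Rouch\'e's theorem gives exactly one zero within $O(n^{-1/2})$ of each large zero of the cosine or sine, and no others. The zero sets are invariant under $z\mapsto\bar z$, so these zeros are real. The last assertion is the inequality $\Lambda<T$.
\end{proof}

For large $M$ we have $r_+\sim2M$, $c_+=2M+O(1)$, $c_0,c_-=O(1)$ and $b=O(M^{1/3})$. Equation \eqref{Lam} then gives $\Lambda=4\pi M+O(M^{1/3})$. Thus $\pi/\Lambda$ and $\kappa$ are both asymptotic to $1/(4M)$, which accounts for the large-mass observation of \cite{BDS}.

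\subsection{Non-extreme spectrum}

\begin{theorem}\label{nonext}
Let $M>M_c$. The QNMs of large modulus with $-\delta\leq\arg z\leq\pi/2$ are simple and form a single sequence
\begin{equation}\label{wn}
\omega_n=-in\kappa-C_n\left[e^{-i\Theta}+ie^{2in\kappa\Lambda}+O(n^{-1/2})\right],\qquad
C_n=\frac{\varsigma\kappa|\tau|^2}{2\pi(n\kappa)^{2\nu}} .
\end{equation}
\end{theorem}

\begin{proof}
By Lemma~\ref{coef}, large zeros can lie only in $\Sigma$, where
\[
\mu S=-\varsigma|\tau|^2z^{-2\nu}\left(e^{-i\Theta}e^{2izT}[1]+ie^{2iz\Lambda}[1]\right).
\]
Let $N(z)=\max(1,|e^{2izT}|)$. Since $0<\Lambda<T$, we have $\mu S=O(|z|^{-2\nu}N)$. Outside small fixed discs about the points $n\kappa$, we have $|1-e^{2izT}|\geq cN$ with $c>0$. By Rouch\'e's theorem, \eqref{Delta} has one zero $z_n$ in each distant disc and no other large zeros. The equation $1-e^{2iT(z_n-n\kappa)}=\mu S$ first gives $z_n-n\kappa=O(n^{-2\nu})$, and then $z_n-n\kappa=i\mu S/(2T)+O(n^{-4\nu})$. With $\omega_n=-iz_n$, this is \eqref{wn}.
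\end{proof}

The mode $\omega_n$ lies on the physical sheet, on the cut, or behind it according to whether
\begin{equation}\label{re}
\Re\omega_n=C_n\left[\sin(2n\kappa\Lambda)-\cos\Theta+O(n^{-1/2})\right]
\end{equation}
is positive, zero or negative.

\begin{corollary}\label{generic}
For all but countably many $M>M_c$, the following hold.
\begin{enumerate}
\item[(i)] Only finitely many QNMs are purely imaginary.
\item[(ii)] The indices $n$ with $\Re\omega_n>0$ have natural density $\Theta/\pi$ if $\epsilon\neq0$, and $1-\Theta/\pi$ if $\epsilon=0$. For the Hayward metric both densities equal $1/6$.
\end{enumerate}
Nevertheless, the masses for which the continued Green function has a pole exactly on the negative imaginary axis are dense in $(M_c,\infty)$.
\end{corollary}

\begin{proof}
The function $\kappa\Lambda$ is positive and real analytic in $M$, and tends to zero as $M\downarrow M_c$. It is therefore nonconstant on every interval, and $\kappa\Lambda/\pi$ is irrational outside a countable set. For such masses, $2n\kappa\Lambda$ is equidistributed modulo $2\pi$. The inequality $\sin\varphi>\cos\Theta$ holds on an arc of length $2\Theta$, so \eqref{re} gives (ii). For $\alpha=0$ we have $\arg b=\pi/3$ and $\arg(b-a)=\pi/6$.

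Now fix a compact interval of masses. The contours vary continuously with $M$, so $\delta$ and the error constants can be chosen uniformly on it. The solutions entering $\Delta$ are Frobenius or recessive solutions of an equation analytic in $(z,M)$, and so depend analytically on both. For all large $n$, the simple zero $\omega_n$ is thus real analytic in $M$ on the whole interval.

For large $n$, the phase $2n\kappa\Lambda$ sweeps out exactly $[\pi/2,3\pi/2]$ modulo $2\pi$ on some subinterval. Since $0<\Theta<\pi$, the function \eqref{re} changes sign there. It is therefore not identically zero, and it has finitely many zeros in the compact interval. Remove these masses for all large $n$ and for a countable cover of $(M_c,\infty)$ by compact intervals. For each remaining mass, the purely imaginary QNMs are bounded in modulus, and Lemma~\ref{low} gives (i).

At the sign change just found, $\cos(2n\kappa\Lambda)\leq0$. The bracket in \eqref{wn} then has imaginary part at most $-\sin\Theta+O(n^{-1/2})$. Hence $z_n\neq n\kappa$, and $z_n$ is a zero of $J$ on the cut. The interval was arbitrary, which proves density.
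\end{proof}

Exceptions to (ii) do occur. Since $\kappa\Lambda/\pi$ runs from $0$ to $1$, it equals $1/2$ at some mass. There \eqref{re} is negative for all large $n$, for every spin and multipole.

\subsection{Extremal limit}

\begin{theorem}\label{ext}
Let $M=M_c$. For each spin and multipole, there are only finitely many QNMs on the physical sheet, including both sides of the cut. The zeros of $J$ in $\Sigma$ are simple, lie behind the cut, and are given by
\begin{equation}\label{we}
\omega_n=-\frac{i\pi}{\Lambda}\left(n+\frac{\varsigma}{4}\right)-\frac1{2\Lambda}\log\frac{(n\pi/\Lambda)^{2\nu}}{|\tau|^2}+O(n^{-1/2}).
\end{equation}
\end{theorem}

\begin{proof}
By \eqref{S} and \eqref{R},
\[
RS=-i\varsigma|\tau|^2z^{-2\nu}e^{2iz\Lambda}[1]\qquad\text{in }\Sigma .
\]
For $\Im z\geq0$ this tends to zero. Together with \eqref{exact} and Lemma~\ref{coef}, it follows that $J\to1$ uniformly in the closed quadrant $0\leq\arg z\leq\pi/2$. By Lemma~\ref{low}, the zeros in this quadrant lie in a compact set that avoids the origin. Since $J$ is holomorphic near that set, they are finite in number.

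Taking logarithms, $RS=1$ holds in $\Sigma$ exactly when, for some integer $n$,
\[
z=\frac{\pi}{\Lambda}\left(n+\frac{\varsigma}{4}\right)-\frac{i}{2\Lambda}\log\frac{z^{2\nu}}{|\tau|^2}+O(|z|^{-1/2}).
\]
Any solution has $\Re z=n\pi/\Lambda+O(1)$ and $\Im z=O(\log n)$. Hence $\log z=\log(n\pi/\Lambda)+O(n^{-1}\log n)$, which gives \eqref{we}. Rouch\'e's theorem on a fixed disc about the predicted value gives exactly one simple solution for each large $n$.
\end{proof}

\subsection{Comparison with the spectral data and physical interpretation}

The values in this subsection are either quoted from \cite{BDS} or obtained by inserting $\alpha=118/(15\pi)$ and $\gamma=9/2$ into the closed formulas above. They play no part in the proofs.

For $M=8$ we have $b=2.14889+4.04440i$ and
\[
(r_0,r_-,r_+)=(-2.16011,\,2.69918,\,15.46093),\qquad (c_0,c_-,c_+)=(0.87190,\,-1.87976,\,17.00785).
\]
Equation \eqref{Lam} gives $\Lambda=99.820$. Table~\ref{tab} compares \eqref{sigma} with the scalar monopole data at four masses. The spacing agrees to two parts in $10^4$, whereas $\kappa$ is too small by $7\%$ to $37\%$. The positions agree to less than $2\%$ of one step, with no fitted parameter.

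At extremality, $b=1.58003+3.16126i$, $r_0=-1.96288$, $c_0=0.64939$ and $L^2=21.8496$. Equation \eqref{Lame} gives
\begin{equation}
\frac{\pi}{\Lambda}=0.07111,\qquad\text{whereas}\qquad\frac1{3L}=0.07131 .
\end{equation}
The most strongly damped entries of \cite{BDS} distinguish these values. The electromagnetic $\ell=2$ frequencies $-10.08073i$ and $-14.56185i$ are separated by $63.02$ steps of the first size and by $62.84$ steps of the second. The gaps $0.142$, $0.285$ and $0.427$, described there as separate groups, are close to $2$, $4$ and $6$ steps of the one ladder. For the scalar $\ell=1$ entry $\omega=-i\sigma$ with $\sigma=6.480465$, we get $\sigma\Lambda/\pi=91.13$, near the value $91.16$ for a zero of $Q_h$. For the extreme Hayward metric, \eqref{Lame} predicts $\pi/\Lambda=0.2521/M$ in place of $1/(3L)=0.25/M$.

The oscillatory data show the same scale. For the extreme scalar monopole, \eqref{we} gives damping rates $0.0889$ and $0.1600$ at $n=1,2$, although these indices are far below the asymptotic regime. The tabulated rates are $0.088491$ and $0.159887$.

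The mechanism behind the theorems is the weakness of the singularity \eqref{local}. A potential of order $\xi^{-2}$, as at the Schwarzschild centre for scalar and axial fields, can reflect a finite fraction of a high-frequency wave. The poles of the running coupling reflect only an amplitude of order $|\omega|^{-\nu}$. Interference between the waves reflected at $b$ and $\bar b$ produces the zeros of $Q_\infty$, whose definition involves no boundary condition at the horizon. A QNM requires the product $RS$ of two reflection amplitudes to equal one. At a simple horizon, the periodic images of $b$ and $\bar b$ add coherently near $\omega=-in\kappa$ and make this possible. The extreme horizon has no such images, so the overtones must leave the physical sheet.

\section{Conclusions}

The two spacing laws proposed in \cite{BDS} are replaced by the single formula $\pi/\Lambda$, valid at every mass. We have proved it for the zeros of the branch-cut strengths, and we have determined the highly damped QNMs separately. An infinite ladder of purely imaginary QNMs exists neither at extremality nor, apart from at most countably many masses, away from it. The extreme Bonanno-Reuter and Hayward black holes have a finite QNM spectrum on the physical sheet in each multipole.

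Two questions remain open. We have not proved that the collocation eigenvalues approximate the zeros \eqref{sigma}; that identification rests on the agreement shown above. Also, our error constants are not explicit, so the theorems do not classify any individual table entry. They are not claimed to be uniform in $\ell$, or as $M\downarrow M_c$ or $M\to\infty$. Uniform estimates would show how the sequence \eqref{wn} turns into the finite extreme spectrum, and how the size of that spectrum grows with $\ell$.

\begin{table}[h]
\caption{Scalar perturbations with $\ell=0$. The gap and the damping rate $\sigma$ are those in the last row tabulated in \cite{BDS} for each mass. The final column is the value of $\sigma\Lambda/\pi$ predicted by \eqref{sigma} for the nearest integer $n$.}
\label{tab}
\begin{tabular}{||c|c|c|c||c|c|c||}
\hline\hline
$M$ & $\kappa$ & $\pi/\Lambda$ & gap \cite{BDS} & $\sigma$ \cite{BDS} & $\sigma\Lambda/\pi$ & $n+\frac14+\frac{\Theta}{2\pi}$\\
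\hline
$4$ & $0.039083$ & $0.062499$ & $0.062506$ & $2.396766$ & $38.349$ & $38.343$\\
$5$ & $0.040819$ & $0.050205$ & $0.050204$ & $3.381301$ & $67.350$ & $67.341$\\
$6.503$ & $0.034797$ & $0.038693$ & $0.038686$ & $3.495996$ & $90.352$ & $90.340$\\
$8$ & $0.029398$ & $0.031473$ & $0.031472$ & $3.473087$ & $110.353$ & $110.339$\\
\hline\hline
\end{tabular}
\end{table}

\end{document}
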